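\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defini}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

\begin{document}
\title{Orthogonal Exponentials for Self-Affine Measures: Zero Sets and a Conjecture of Li}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J.-L. Li conjectured that if the number of digits of an integral self-affine measure is not a sum of primes dividing the determinant, then the measure is not spectral, and all its orthogonal families of exponentials are finite. Using diophantine geometry we prove the first assertion in every dimension. We disprove the second, and we determine exactly when an infinite orthogonal family exists in the plane, and for scalar matrices in every dimension.
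\end{abstract}

\noindent AMS 2020 {\it Mathematics subject classification:} 28A80, 42C05, 11D61.

\section{Introduction}

A probability measure $\mu$ on $\R^d$ is {\it spectral} if $L^2(\mu)$ has an orthonormal basis of exponentials. Jorgensen and Pedersen \cite{JP} showed that the Cantor measure of ratio $1/4$ is spectral, while the one of ratio $1/3$ does not admit even three mutually orthogonal exponentials. Both are instances of the self-affine measure $\mu_{M,D}$ attached to an expanding integer matrix $M$ and a finite set $D\subseteq\Z^d$ with $|D|\geq2$. A general sufficient condition for spectrality is known \cite{LW,DHL}. In the opposite direction, let $W(M)$ be the set of sums, with repetitions allowed, of primes dividing $\det M$. In 2008 Li \cite{Li08} proposed the following.

\medskip
\noindent{\bf Li's Conjecture.} If $|D|\notin W(M)$ then
\begin{enumerate}
\item[(A)] $\mu_{M,D}$ is not spectral;
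\item[(B)] every orthogonal family of exponentials in $L^2(\mu_{M,D})$ is finite.
\end{enumerate}

Orthogonality is governed by the zeros of one exponential polynomial, the {\it mask} of $D$. The earlier results known to us need special information on these zeros. Dutkay and Jorgensen \cite{DJ} obtained finiteness from a condition on their orbits, and Li \cite{Li15} gave a criterion for finiteness when there are finitely many zeros modulo $\Z^d$. There is detailed work on three digits in the plane \cite{Li08,LDL} and on consecutive collinear digits \cite{LL}. On the line much more is known, even for non-integral ratios, see \cite{HL,AW} and the recent paper of Lu \cite{Lu}. But there the mask of a set of integers always has finitely many zeros modulo $\Z$. For $d\geq2$ its zeros may fill curves or hypersurfaces, about which one has no explicit information.
\par
We deal with these by the method of D'Aquino, Macintyre and Terzo \cite{DMT}, who used diophantine geometry as a substitute for the Identity Theorem in exponential fields with no topology. They read the zeros of an exponential polynomial as solutions of a linear equation in a multiplicative group. Ramsey's Theorem and the theorem of Evertse, Schlickewei and Schmidt \cite{ESS} then confine infinitely many of the zeros to an arithmetic progression, where valuations take over. Their groups have finite rank because of Schanuel's Conjecture. Ours need not have finite rank, but $M^{-k}\to0$ makes the relevant points close, in the sense of heights, to groups of bounded rank. This is enough, and all our results are unconditional.
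\par
In Section \ref{spectrum} we prove that the Fourier transform of a spectral $\mu_{M,D}$ vanishes at some point of $\Z^d$, and this gives (A). In Section \ref{invariant} we prove (B), with a converse statement, when a power of $M$ is scalar or the mask vanishes on no line. In Section \ref{unimodular} we show that (B) fails for every $d\geq2$; a counterexample is
\begin{equation}\label{example}
M=\begin{pmatrix}3&1\\0&3\end{pmatrix},\qquad
D=\left\{\begin{pmatrix}0\\0\end{pmatrix},\begin{pmatrix}0\\1\end{pmatrix}\right\}.
\end{equation}
In Section \ref{plane} we find all planar pairs $(M,D)$ with an infinite orthogonal family.

\section{Self-affine measures and exponential polynomials}

Throughout, $M$ is a $d\times d$ integer matrix whose eigenvalues have modulus greater than $1$, and $A$ is its transpose. The set $D\subseteq\Z^d$ has $N\geq2$ elements, and $e(t)=e^{2\pi it}$. Let $X_1,X_2,\ldots$ be independent and uniformly distributed on $D$. Then $\mu=\mu_{M,D}$ is the law of $X=\sum_{k\geq1}M^{-k}X_k$, and
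$$\widehat\mu(\xi)=\int e(\xi\cdot x)\,d\mu(x)=\prod_{k\geq1}m(A^{-k}\xi),
\qquad m(y)=\frac1N\sum_{a\in D}e(a\cdot y).$$
The function $m$ is the mask. The product vanishes only if one of its factors does.

\begin{defini}
The set of levels of $\xi\in\R^d$ is $\Lev(\xi)=\{k\geq1:m(A^{-k}\xi)=0\}$. A set $\Lambda\subseteq\R^d$ is orthogonal if $\Lev(\lambda-\lambda')\neq\emptyset$ for all distinct $\lambda,\lambda'\in\Lambda$. It is a spectrum if moreover the functions $e(\lambda\cdot x)$, $\lambda\in\Lambda$, are complete in $L^2(\mu)$.
\end{defini}

\begin{defini}
An integer zero is a point $\nu\in\Z^d$ with $\widehat\mu(\nu)=0$.
\end{defini}

The next lemma is well known.

\begin{lemma}\label{easy}
If there is an integer zero, then there is an infinite orthogonal set, and $N\in W(M)$.
\end{lemma}

\pf Let $m(A^{-k}\nu)=0$ and put $\lambda_i=A^{ki}\nu$. For $i<j$ we have $A^{-k(i+1)}(\lambda_i-\lambda_j)\equiv A^{-k}\nu$ modulo $\Z^d$, so the $\lambda_i$ form an infinite orthogonal set. Also $Nm(A^{-k}\nu)$ is a vanishing sum of $N$ roots of unity of order dividing $|\det M|^k$. By the theorem of Lam and Leung \cite{LamLeung}, the length of a vanishing sum of $n$th roots of unity is a sum of primes dividing $n$. \qed

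\medskip
To {\it thin} a sequence is to pass to an infinite subsequence and renumber it. By Ramsey's Theorem, a finite colouring of the pairs, or of the triples, of indices becomes constant after thinning. For earlier uses of this with orthogonal sets see \cite{AW,AHL}.

\section{Linear equations in exponentials}

A vanishing sum is {\it non-degenerate} if no proper non-empty subsum vanishes. We need two algebraic substitutes for the Identity Theorem. The first says that rational exponents in non-degenerate sums have bounded denominators, so that they cannot accumulate. It is a standard Kummer argument, close to G\"unayd\i n's theorem \cite{Gun} and to \cite[Section 4.1]{DMT}.

\begin{lemma}\label{kummer}
Let $F\supseteq\C$ be a field and $E:\Q^d\to F^\times$ a homomorphism. Then $V=\{q:E(q)\in\C\}$ is a $\Q$-subspace, and there is an integer $Q\geq1$ with the following property. If $\sum_h c_hE(q_h)=0$ is non-degenerate, with $c_h\in\C^\times$, then all $q_h-q_{h'}$ lie in $V+Q^{-1}\Z^d$.
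\end{lemma}

\pf $V$ is a subspace because $\C$ is algebraically closed. The field $K=\C(E(\Z^d))$ is finitely generated over $\C$. So $K^\times/\C^\times$ is free abelian, since it embeds in the divisor group of a normal projective model. Let $H=\{q:E(q)\in K\}$. The group $H/V$ has finite rank and embeds in $K^\times/\C^\times$, so it is finitely generated. Hence $H\subseteq V+Q^{-1}\Z^d$ for some $Q$.
\par
Each $E(q_h)$ has a power in $K$. So these elements generate a finite Galois extension of $K$, and each is an eigenvector for the Galois group. In the given sum, the terms belonging to any one character of this group add up to $0$. By non-degeneracy only one character occurs, so $q_h-q_{h'}\in H$. \qed

\medskip
The second substitute rests on heights. Let $h$ be the absolute logarithmic Weil height. For a subgroup $\Gamma\subseteq\Qb^\times$ put $\Gamma_\varepsilon=\{\gamma z:\gamma\in\Gamma,\ z\in\Qb^\times,\ h(z)\leq\varepsilon\}$. The following is contained in \cite[Theorem 2.1]{ESS}.

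\begin{thm}\label{ESS}
For $n\geq2$ and $r\geq0$ there are $\varepsilon_n>0$ and $B(n,r)$ such that, for every $\Gamma\subseteq\Qb^\times$ of rank at most $r$, the solutions of
\begin{equation}\label{unit}
x_1+\ldots+x_n=1
\end{equation}
with all $x_l\in\Gamma_{\varepsilon_n}$ lie in at most $B(n,r)$ proper linear subspaces of $\Qb^n$.
\end{thm}

\begin{cor}\label{count}
For $n\geq1$ and $r\geq0$ there are $\varepsilon(n)>0$ and $C(n,r)$ such that, for every $\Gamma\subseteq\Qb^\times$ of rank at most $r$, equation (\ref{unit}) has at most $C(n,r)$ non-degenerate solutions with all $x_l\in\Gamma_{\varepsilon(n)}$.
\end{cor}

\pf This is the usual induction, with $\varepsilon(1)=1$ and $\varepsilon(n)=\min(\varepsilon_n,\varepsilon(n-1)/2)$. By Theorem \ref{ESS} it is enough to count the solutions which satisfy a fixed relation $\sum_{l\in I}b_lx_l=0$ non-degenerately, where the $b_l$ are non-zero and $|I|\geq2$. Fix $l_0\in I$. The numbers $-b_lx_l/(b_{l_0}x_{l_0})$, $l\in I\setminus\{l_0\}$, solve an equation (\ref{unit}) in fewer unknowns. Adjoining $-1$ and the $b_l$ to $\Gamma$, we see by induction that the ratios $x_l/x_{l_0}$, $l\in I$, take boundedly many values. Once they are fixed, $\sum_{l\in I}x_l=cx_{l_0}$ with $c\neq0$ fixed. We merge these terms, adjoin $c$ to $\Gamma$, and use induction again. \qed

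\begin{lemma}\label{identity}
Let $n\geq1$, $r\geq0$ and $\beta_1,\ldots,\beta_t\in\R$. There is $\delta>0$ such that, for every $\Q$-subspace $T\subseteq\R$ of dimension at most $r$, the equation
$$1+e(z_1)+\ldots+e(z_n)=0$$
has at most $C(n,r)$ non-degenerate solutions modulo $\Z^n$ with all $z_l$ in
$$T+\{q_1\beta_1+\ldots+q_t\beta_t:\ q_1,\ldots,q_t\in\Q\cap[-\delta,\delta]\}.$$
\end{lemma}

\pf Let $R_0=\Qb[e(\pm\beta_1),\ldots,e(\pm\beta_t)]$. By Noether normalization $R_0$ is finite over a polynomial ring. Call a $\Qb$-homomorphism $R_0\to\Qb$ {\it good} if it sends the variables of this ring to roots of unity. Good homomorphisms are Zariski dense in $\operatorname{Spec}R_0$. They send $e(\beta_1),\ldots,e(\beta_t)$ to roots of monic polynomials of bounded degree and height, hence to numbers of height at most some constant $H$. Choose $\delta$ with $t\delta H\leq\varepsilon(n)$.
\par
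Take finitely many non-degenerate solutions, distinct modulo $\Z^n$. Write each coordinate as $\tau+\sigma$, with $\tau\in T$ and $\sigma$ a combination of $\beta_1,\ldots,\beta_t$ as in the statement. Adjoin to $R_0$ all the $e(\pm\tau)$ and $e(\pm\sigma)$, the inverses of the non-zero subsums, and the inverses of the non-zero differences between the numbers $e(z_l)$ which occur. We get a finitely generated domain $R$. By Chevalley's Theorem the image of $\operatorname{Spec}R$ contains a non-empty open subset of $\operatorname{Spec}R_0$. So some good homomorphism extends to $\varphi:R\to\Qb$.
\par
The group $\Gamma$ generated by $-1$ and the $\varphi(e(\tau))$ has rank at most $r$, and $h(\varphi(e(\sigma)))\leq t\delta H$. The points $(-\varphi(e(z_l)))_l$ are distinct non-degenerate solutions of (\ref{unit}), so Corollary \ref{count} applies. \qed

\section{Results about general infinite orthogonal sets}
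\label{general}

In this section we make the following assumptions:
\begin{enumerate}
\item $\lambda_1,\lambda_2,\ldots$ are distinct elements of an orthogonal set;
\item for each $i<j$ a level $k_{ij}\in\Lev(\lambda_j-\lambda_i)$ has been chosen;
\item there is no integer zero.
\end{enumerate}
Put $y_{ij}=A^{-k_{ij}}(\lambda_j-\lambda_i)$, so that $m(y_{ij})=0$. By a series of reductions, patterned on \cite[Section 4]{DMT}, we will put all the $y_{ij}$ in one coset on which $m$ vanishes.

\smallskip
\noindent{\bf Reduction 1.} For each pair $i<j$ partition $D$ into blocks $B$ so that each $\sum_{a\in B}e(a\cdot y_{ij})$ is a non-degenerate vanishing sum. After thinning, the partition is the same for all pairs. Let $L\subseteq\Z^d$ be the group generated by the differences of digits lying in a common block. Define $\theta_{ij}:L\to\R/\Z$ by
$$\theta_{ij}(\ell)=\ell\cdot y_{ij}=M^{-k_{ij}}\ell\cdot(\lambda_j-\lambda_i)\pmod\Z.$$
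This homomorphism determines the ratios of the terms within each block. Hence $m(y)=0$ whenever $\ell\cdot y\equiv\theta_{ij}(\ell)$ for all $\ell\in L$. In particular $\theta_{ij}\neq0$.

\smallskip
\noindent{\bf Reduction 2.} Colour each triple $i<j<j'$ by the sign of $k_{ij'}-k_{ij}$, and thin. The sign cannot be always negative. So either $k_{ij}\to\infty$ as $j\to\infty$ for each $i$, or $k_{ij}=k_i$ depends only on $i$. In the second case $k_i\to\infty$. Indeed, the indices with $k_i=k$ give pairwise orthogonal vectors $(e(a\cdot A^{-k}\lambda_i))_{a\in D}$ in $\C^N$, so there are at most $N$ of them.

\smallskip
\noindent{\bf Reduction 3.} We exclude the case $k_{ij}=k_i$. Let $\mathcal U$ be a non-principal ultrafilter on the indices, and $F$ the corresponding ultrapower of $\C$. For $q\in\Q^d$ let $E(q)\in F^\times$ be the class of the sequence $(e(q\cdot\lambda_j))_j$. For each $i$ and each block $B$ we have the non-degenerate relation
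$$\sum_{a\in B}e(-M^{-k_i}a\cdot\lambda_i)\,E(M^{-k_i}a)=0.$$
By Lemma \ref{kummer}, $M^{-k_i}L\subseteq V+Q^{-1}\Z^d$. The image of this last group in $\R^d/(V\otimes\R)$ is discrete, and $M^{-k_i}\to0$. As $L$ is finitely generated, $M^{-k_i}L\subseteq V$ for all large $i$. So for each large $i$ the homomorphism $\theta_{ij}$ is constant for $j$ in a set belonging to $\mathcal U$. Choosing indices successively in finite intersections of these sets, we thin so that $\theta_{ij}$ depends only on $i$.
\par
Let $G_n=\sum_{i\leq n}M^{-k_i}L$. The groups $G_n\cap\Z^d$ increase, so $G_n\cap\Z^d=G_{n-1}\cap\Z^d$ for some $n\geq2$. Put $\xi=\lambda_{n+1}-\lambda_n$. Since $\theta_{i,n+1}=\theta_{in}$ for $i<n$, we have $g\cdot\xi\in\Z$ for all $g\in G_{n-1}$. Thus $g\mapsto e(g\cdot\xi)$ is a character of $G_n/(G_n\cap\Z^d)$. This is a subgroup of $Q_1^{-1}\Z^d/\Z^d$ for some integer $Q_1$, so the character has the form $g\mapsto e(g\cdot\nu)$ with $\nu\in\Z^d$. Taking $g=M^{-k_n}\ell$ we get $\ell\cdot A^{-k_n}\nu\equiv\theta_{n,n+1}(\ell)$ for all $\ell\in L$. By Reduction 1, $\nu$ is an integer zero, against our assumption.
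\par
From now on, $k_{ij}\to\infty$ as $j\to\infty$ for each $i$.

\smallskip
\noindent{\bf Reduction 4.} We make $\theta_{ij}$ independent of $i$. Fix $s>\prod_BC(|B|-1,d)$, and let $\beta_1,\ldots,\beta_t$ be the coordinates of $\lambda_1,\ldots,\lambda_s$. For $a,a_0$ in a common block and $i\leq s<j$,
$$(a-a_0)\cdot y_{ij}=M^{-k_{ij}}(a-a_0)\cdot\lambda_j-M^{-k_{ij}}(a-a_0)\cdot\lambda_i.$$
The first term lies in the $\Q$-span of the coordinates of $\lambda_j$, which has dimension at most $d$. The second is a rational combination of $\beta_1,\ldots,\beta_t$ whose coefficients tend to $0$ as $j\to\infty$. We apply Lemma \ref{identity} to each block. For large $j$ it shows that two of $\theta_{1j},\ldots,\theta_{sj}$ coincide.
\par
The same is true in every subsequence. So if we colour the triples $i<i'<j$ according to whether $\theta_{ij}=\theta_{i'j}$, and thin, then $\theta_{ij}=\theta_j$ depends only on $j$.

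\smallskip
\noindent{\bf Reduction 5.} Colour the triples $i<i'<j$ by the sign of $k_{i'j}-k_{ij}$, and thin. Suppose the sign is zero, so that $k_{ij}=k_j$. Choose $s$ so that $\lambda_2-\lambda_1,\ldots,\lambda_s-\lambda_1$ span the same real space as all the $\lambda_i-\lambda_1$. For $\ell\in L$ and $i\leq s<j$ the number $M^{-k_j}\ell\cdot(\lambda_i-\lambda_1)$ is an integer, by Reduction 4, and it tends to $0$. Hence for large $j$ the group $M^{-k_j}L$ is orthogonal to all the $\lambda_i-\lambda_1$, including $\lambda_j-\lambda_1$. This gives $\theta_j=0$, which is impossible. So $k_{ij}$ is strictly monotone in $i$.

\smallskip
\noindent{\bf Reduction 6.} We make $\theta_j$ constant. By a theorem of Schmidt \cite{Sch}, the zero set of a complex linear recurrence is a union of points and infinite arithmetic progressions whose number is bounded in terms of the order. For $u,\ell\in\Q^d$ the recurrence $k\mapsto u\cdot M^{-k}\ell-1$ has order at most $d+1$ and tends to $-1$. So it has fewer than $s$ zeros, where $s$ depends only on $d$.
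\par
Let $\ell\in L$ and $j>s$. The levels $k_{1j},\ldots,k_{sj}$ are distinct, so the linear system $u\cdot M^{-k_{ij}}\ell=1$, $i\leq s$, has no solution $u$. Hence there are rationals $c_i$ with $\sum c_iM^{-k_{ij}}\ell=0$ and $\sum c_i=1$. It follows that
$$\theta_j(\ell)\equiv\sum_{i\leq s}c_iM^{-k_{ij}}\ell\cdot(\lambda_j-\lambda_i)=-\sum_{i\leq s}c_iM^{-k_{ij}}\ell\cdot\lambda_i\pmod\Q.$$
So for $j>s$ the values of $\theta_j$ lie in $T/\Z$, where $T$ is the $\Q$-span of $1$ and the coordinates of $\lambda_1,\ldots,\lambda_s$. By Lemma \ref{identity} there are only finitely many possibilities for $\theta_j$, and we thin once more. The outcome of the six reductions is this.

\begin{thm}\label{main}
Under assumptions 1--3 there are, after thinning, a subgroup $L\subseteq\Z^d$ and a non-zero homomorphism $\theta:L\to\R/\Z$ such that
\begin{enumerate}
\item[(a)] $m$ vanishes on $Z_\theta=\{y\in\R^d:\ell\cdot y\equiv\theta(\ell)\mbox{ for all }\ell\in L\}$;
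\item[(b)] $y_{ij}\in Z_\theta$ for all $i<j$;
\item[(c)] $k_{ij}\to\infty$ as $j\to\infty$ for each $i$, and $k_{ij}$ is strictly monotone in $i$, in a direction independent of $j$.
\end{enumerate}
\end{thm}

\section{Case of a spectrum}
\label{spectrum}

In a spectrum we can find a sequence which is incompatible with (c). The first step of the proof recovers the absence of overlaps for spectral measures, for which see \cite{DC}.

\begin{lemma}\label{levels}
Let $\Lambda$ be a spectrum. There are distinct $\lambda_1,\lambda_2,\ldots\in\Lambda$ and a function $K:\Lambda\to\mathbb N$ such that
$$\Lev(\lambda_n-\lambda')\subseteq\{1,\ldots,K(\lambda')\}\cup\{n\}\qquad\mbox{for all $n\geq1$ and $\lambda'\in\Lambda$.}$$
\end{lemma}

\pf By translation we may assume $0\in\Lambda$. We work in the $L^2$-space of the sequence $(X_k)$. The variables
$$f_\lambda=e(\lambda\cdot X)=\prod_ke(A^{-k}\lambda\cdot X_k),\qquad\lambda\in\Lambda,$$
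form an orthonormal basis of the subspace $\mathcal H$ of functions of $X$. Let $P$ be the orthogonal projection onto $\mathcal H$, and let $\Lambda_n=\{\lambda\in\Lambda:\Lev(\lambda)=\{n\}\}$.
\par
Choose $\tau\in\R^d$, outside countably many hyperplanes, so that none of the variables $g_n=\tau\cdot M^{-n}(X_n-\mathbb EX_n)$ is zero. By independence,
$$\langle g_n,f_\lambda\rangle=\mathbb E\bigl(g_n\,e(-A^{-n}\lambda\cdot X_n)\bigr)\prod_{k\neq n}\overline{m(A^{-k}\lambda)}.$$
This vanishes for $\lambda=0$, and whenever $\lambda$ has a level other than $n$. So it vanishes for all $\lambda\in\Lambda\setminus\Lambda_n$. Hence the $Pg_n$ are pairwise orthogonal, as are the $g_n$. Since $\sum g_n=\tau\cdot(X-\mathbb EX)$ belongs to $\mathcal H$, we get $\sum\|Pg_n\|^2=\sum\|g_n\|^2$. Therefore every $g_n$ is in $\mathcal H$. With $u_n=g_n/\|g_n\|$, the weights $w_n(\lambda)=|\langle u_n,f_\lambda\rangle|^2$ define a probability measure on $\Lambda_n$.
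\par
Fix $\lambda'\in\Lambda$ and $k\neq n$, and put $\psi=e(A^{-k}\lambda'\cdot X_k)$. If $k\in\Lev(\lambda-\lambda')$ then $\langle u_n\psi,f_\lambda\rangle=0$, because the factor coming from $X_k$ is $m(A^{-k}(\lambda'-\lambda))$. For such $\lambda$ we thus have $\langle u_n,f_\lambda\rangle=\langle u_n(1-\psi),f_\lambda\rangle$. Bessel's inequality gives
\begin{equation}\label{bessel}
w_n\{\lambda:k\in\Lev(\lambda-\lambda')\}\leq\sup|1-\psi|^2\leq c\,|A^{-k}\lambda'|^2,
\end{equation}
where $c$ depends only on $D$. As $\Lambda$ is countable, we can choose $K$ with
$$\sum_{\lambda'\in\Lambda}\ \sum_{k>K(\lambda')}c\,|A^{-k}\lambda'|^2<1.$$
Then for each $n$ some $\lambda_n\in\Lambda_n$ lies outside all the sets in (\ref{bessel}) with $k>K(\lambda')$ and $k\neq n$. The $\lambda_n$ are distinct since the $\Lambda_n$ are disjoint. \qed

\begin{thm}\label{spectral}
If $\mu_{M,D}$ is spectral then $\widehat\mu_{M,D}$ vanishes at a point of $\Z^d$, and $|D|\in W(M)$. So part (A) of Li's Conjecture holds in every dimension.
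\end{thm}

\pf Suppose there is no integer zero. Take the sequence of Lemma \ref{levels}, with any choice of levels $k_{ij}$. In the original numbering, Theorem \ref{main}(c) provides indices $i<i'$ and infinitely many $j$ along which $k_{ij}$ and $k_{i'j}$ are distinct and tend to infinity. But by Lemma \ref{levels} both are eventually equal to $j$. So there is an integer zero, and $|D|\in W(M)$ by Lemma \ref{easy}. \qed

\section{Case of an invariant subspace}
\label{invariant}

We return to orthogonal sets which need not be complete. A $\Q$-linear map $\phi:\R\to\Q$ will be applied to vectors coordinatewise.

\begin{lemma}\label{notinvariant}
In Theorem \ref{main}, the space $L\otimes\Q$ is not invariant under any positive power of $M$.
\end{lemma}

\pf Suppose it is invariant under $M^r$. Thin so that $k_{ij}=k_0+rn_{ij}$ with $0\leq k_0<r$ fixed. Let $L'=(L\otimes\Q)\cap\Z^d$ have rank $\rho$, and let $\Pi$ be a matrix whose rows are a basis of $L'$. Then $\Pi A^r=G\Pi$ for an expanding integer matrix $G$. We have $\Pi Z_\theta\subseteq c+Q^{-1}\Z^\rho$ for some $c\in\R^\rho$, where $Q=[L':L]$. Also $0\notin\Pi Z_\theta$, since $\theta\neq0$. For $t=\Pi A^{-k_0}(\lambda_2-\lambda_1)$ and $j>2$,
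$$t=G^{n_{12}}\Pi y_{12}=G^{n_{1j}}\Pi y_{1j}-G^{n_{2j}}\Pi y_{2j}.$$
If $c\in\Q^\rho$ choose $\phi$ with $\phi(1)=1$; then $\phi(t)=t\neq0$. Otherwise choose $\phi$ with $\phi(1)=0$ and $\phi(c)\neq0$; then $\phi(t)=(G^{n_{1j}}-G^{n_{2j}})\phi(c)\neq0$, because $n_{1j}\neq n_{2j}$.
\par
In both cases all the $\phi(\Pi y_{ij})$ lie in one lattice $Q_1^{-1}\Z^\rho$. Hence so does $G^{-n}\phi(t)$ for $n=\min(n_{1j},n_{2j})$. These vectors are non-zero and tend to $0$ as $j\to\infty$, a contradiction. \qed

\begin{thm}\label{scalar}
Suppose that a positive power of $M$ is scalar, or that $m$ does not vanish identically on any affine line of $\R^d$. Then there is an infinite orthogonal set if and only if there is an integer zero. In particular, part (B) of Li's Conjecture holds in these cases.
\end{thm}

\pf One direction is Lemma \ref{easy}. For the other, suppose there is an infinite orthogonal set but no integer zero, and apply Theorem \ref{main}. If $M^r$ is scalar it preserves $L\otimes\Q$. If $m$ vanishes on no line, then $Z_\theta$ contains no line, and $L\otimes\Q=\Q^d$. Either way we contradict Lemma \ref{notinvariant}. \qed

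\section{Case of a multiple of a unimodular matrix}
\label{unimodular}

By Lemma \ref{notinvariant}, a counterexample to (B) needs a coset of zeros whose direction is moved by every power of $M$. We now build orthogonal sets from such a coset. The point is that its images can be $p$-adically dense in an open set.

\begin{thm}\label{construction}
Suppose $M^r=bU$ with $r\geq1$, $b\in\Z$ and $U\in GL_d(\Z)$. Let $\ell\in\Z^d$ be non-zero and not an eigenvector of any positive power of $M$. Let $\vartheta\in\Q$, and suppose $m(y)=0$ whenever $\ell\cdot y\in\vartheta+\Z$. Then there is an infinite orthogonal set.
\end{thm}

\pf Let $S$ be the set of primes dividing $b$ or the denominator of $\vartheta$. Replacing $r$ by a multiple, we may assume that $U\equiv I\pmod{p^2}$ for all $p\in S$, and that $(b-1)\vartheta\in\Z_p$ for all $p\in S$ not dividing $b$. Put $w(n)=U^{-n}\ell$. For $p\in S$ this extends to the analytic function $w(\kappa)=\exp(-\kappa\log U)\ell$ on $\Z_p$. In the space $\mathcal X=\prod_{p\in S}\Q_p^d$ consider the open set
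$$\Omega=\bigcup_{n\geq1}\{(\xi_p):\ w(n)\cdot\xi_p\in b^n(\vartheta+\Z_p)\mbox{ for all }p\in S\}.$$

\noindent{\it Claim.} The closure of $\Omega$ contains an open set $O$, any finitely many translates of which have a common point.

\smallskip
\noindent{\it Proof of the Claim.} Fix $p\in S$. Put $\vartheta_p=0$ if $p\mid b$, and $\vartheta_p=\vartheta$ otherwise. The vectors $w(0)=\ell$ and $w'(0)=-(\log U)\ell$ are independent, since an eigenvector of $\log U$ is an eigenvector of $U$. Choose $\xi_0\in\Q_p^d$ with $w(0)\cdot\xi_0=0$ and $w'(0)\cdot\xi_0\neq0$. By the $p$-adic Implicit Function Theorem there are an open neighbourhood $\mathcal N$ of $\xi_0$ and $\delta>0$ such that $w(\kappa)\cdot\xi=\tau$ has a solution $\kappa\in\Z_p$ whenever $\xi\in\mathcal N$ and $|\tau|_p<\delta$.
\par
Let $O_p$ be the union of the sets $t\mathcal N$ with $|t|_p>|\vartheta_p|_p/\delta$, and let $O=\prod O_p$. Any translate of $O_p$ contains $t\xi_0$ when $|t|_p$ is large. So finitely many translates of $O$ always meet.
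\par
Let $(\xi_p)\in O$. There are $\kappa_p\in\Z_p$ with $w(\kappa_p)\cdot\xi_p=\vartheta_p$. Take integers $n\to\infty$ which converge to $\kappa_p$ in $\Z_p$ for every $p\in S$. If $p\nmid b$, then $w(n)\cdot\xi_p$ is eventually in $\vartheta+\Z_p=b^n(\vartheta+\Z_p)$. If $p\mid b$, then $w(n)\cdot\xi_p-b^n\vartheta\to0$. Since $|w(n)|_p=|\ell|_p$, we can make this difference vanish by adding to $\xi_p$ a vector which tends to $0$. So $(\xi_p)$ is a limit of points of $\Omega$, and the Claim is proved.

\smallskip
Let $R=\Z[1/p:p\in S]$, so that $R^d$ is dense in $\mathcal X$. Start with $\lambda_1=0$, and suppose $\lambda_1,\ldots,\lambda_s\in R^d$ have been chosen. Each of the open sets $\lambda_i+\Omega$ meets the non-empty open set $\bigcap_{i\leq s}(\lambda_i+O)$ in a dense subset. Hence $\bigcap_{i\leq s}(\lambda_i+\Omega)$ is non-empty and open, and it contains a point $\lambda_{s+1}\in R^d$. For each $i\leq s$ there is then $n\geq1$ such that
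$$b^{-n}w(n)\cdot(\lambda_{s+1}-\lambda_i)-\vartheta=\ell\cdot A^{-rn}(\lambda_{s+1}-\lambda_i)-\vartheta$$
lies in $\Z_p$ for all $p\in S$. This number is also in $R$, so it is an integer. Thus $rn\in\Lev(\lambda_{s+1}-\lambda_i)$, and in particular $\lambda_{s+1}\neq\lambda_i$. \qed

\begin{cor}
Part (B) of Li's Conjecture is false in every dimension $d\geq2$. In particular it is false for the pair (\ref{example}).
\end{cor}

\pf Let $J$ be the nilpotent upper triangular Jordan block of size $d$, and $\ell$ the last basis vector. Take $D=\{0,\ell\}$ and $M=3(I+J)$. For (\ref{example}) take instead $d=2$ and $M=3I+J$, so that $M^3=27(I+J)$. In each case Theorem \ref{construction} applies with $\vartheta=1/2$. But $W(M)$ consists of multiples of $3$, and $|D|=2$. \qed

\section{Case of the plane}
\label{plane}

For $d=2$ the constructions of Lemma \ref{easy} and Theorem \ref{construction} account for every pair with an infinite orthogonal set.

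\begin{thm}\label{planar}
Let $d=2$. There is an infinite orthogonal set if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] there is an integer zero;
\item[(ii)] $\det M$ divides $(\tr M)^2$, and $m$ vanishes on a line $\ell\cdot y=\vartheta$, where $\vartheta\in\Q$ and $\ell\in\Z^2$ is non-zero and not an eigenvector of any positive power of $M$.
\end{enumerate}
\end{thm}

\pf Condition (i) is sufficient by Lemma \ref{easy}. Assume (ii). We may take $\ell$ primitive, and then by periodicity $m(y)=0$ whenever $\ell\cdot y\in\vartheta+\Z$. The matrix $U_0=M^2/\det M$ has determinant $1$ and integer trace, so it is an automorphism of the lattice $\Z^2+U_0\Z^2$. It permutes the finitely many sublattices of any given index, so one of its powers lies in $SL_2(\Z)$. Hence Theorem \ref{construction} applies.
\par
Conversely, suppose there is an infinite orthogonal set and no integer zero. Apply Theorem \ref{main}. By Lemma \ref{notinvariant}, $L=\Z\ell$, and the vectors $v(k)=M^{-k}\ell$, $k\in\Z$, are pairwise independent. Let $\vartheta\in\R\setminus\Z$ represent $\theta(\ell)$. We must prove that $\det M$ divides $(\tr M)^2$ and that $\vartheta$ is rational.
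\par
Choose a $\Q$-linear $\phi:\R\to\Q$ as follows. If $\vartheta\in\Q$, let $\phi(1)$ be its denominator. Otherwise let $\phi(1)=0$ and $\phi(\vartheta)=1$. The vectors $u_i=\phi(\lambda_i)\in\Q^2$ satisfy
\begin{equation}\label{values}
n_{ij}:=v(k_{ij})\cdot(u_j-u_i)\in\Z\setminus\{0\},
\end{equation}
and all $n_{ij}$ are $1$ if $\vartheta\notin\Q$.

\smallskip
\noindent{\it Claim 1.} $\det M$ divides $(\tr M)^2$.

\smallskip
\noindent{\it Proof of Claim 1.} If not, there is a prime $p$ with $|\det M|_p<|\tr M|_p^2$. By the Newton polygon, $M$ has eigenvalues $\alpha,\alpha'\in\Z_p$ such that $\eta=\alpha/\alpha'$ satisfies $|\eta|_p<1$. Write $\ell=\ell_1+\ell_2$ over $\Q_p$, with $M\ell_1=\alpha\ell_1$ and $M\ell_2=\alpha'\ell_2$. Both parts are non-zero. Put $x_i=\ell_1\cdot u_i$ and $z_i=\ell_2\cdot u_i$. Then (\ref{values}) reads
\begin{equation}\label{padic}
x_j-x_i+\eta^{k_{ij}}(z_j-z_i)=\alpha^{k_{ij}}n_{ij}.
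\end{equation}
After thinning, the $x_i$ are all equal or all distinct. If they are equal, $u_2-u_1$ is a rational eigenvector of $A$ for $\alpha'$, so $\alpha'\in\Z$. The non-zero integer
$$z_2-z_1=\alpha'^{\,k_{12}}n_{12}=\alpha'^{\,k_{1j}}n_{1j}-\alpha'^{\,k_{2j}}n_{2j}$$
is then divisible by every power of $\alpha'$, which is absurd. So the $x_i$ are distinct.
\par
By (\ref{padic}), $x_j+\eta^{k_{ij}}z_j\to x_i$ in $\Q_p$ as $j\to\infty$. Subtracting two such limits, for $i\neq i'$ and large $j$ we get
$$|\eta|_p^{\min(k_{ij},k_{i'j})}\,|z_j|_p=|x_i-x_{i'}|_p\neq0.$$
Let $i\geq2$. By monotonicity, for one of the choices $i'=i\pm1$ the minimum is always $k_{ij}$. Hence $k_{ij}-k_{2j}$ is constant for large $j$. After discarding the first term and thinning we therefore have
$$k_{ij}=s_i+t_j\qquad(i<j),$$
where the integers $s_i$ are distinct and $t_j\to\infty$.
\par
Let $T$ be the linear map of $\Q^2$ with $Tv(s_i)=A^{-s_i}u_i$ for $i=1,2$. We check that this holds for every $i$. Write $v(s_i)=c_1v(s_1)+c_2v(s_2)$ with $c_1,c_2\in\Q$. For large $j$ we have $v(k_{ij})=c_1v(k_{1j})+c_2v(k_{2j})$, and so
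$$c_1n_{1j}+c_2n_{2j}-n_{ij}=v(t_j)\cdot\bigl(A^{-s_i}u_i-Tv(s_i)\bigr).$$
The left side has bounded denominators, and the right side tends to $0$ in $\R$. So both vanish for large $j$. The $v(k)$ are pairwise independent, and hence $u_i=A^{s_i}Tv(s_i)$.
\par
It follows that $x_i=\ell_1\cdot T\ell_1+c\eta^{s_i}$ and $z_i=\ell_2\cdot T\ell_2+c'\eta^{-s_i}$, where $c=\ell_1\cdot T\ell_2$ and $c'=\ell_2\cdot T\ell_1$. Here $c\neq0$, since the $x_i$ are distinct. Substituting in (\ref{padic}) with $i=1$ gives
$$(\eta^{s_j}-\eta^{s_1})(c-c'\eta^{t_j-s_j})=\alpha^{s_1+t_j}n_{1j}.$$
The right side is non-zero and tends to $0$ in $\Q_p$. But $|\eta|_p\neq1$, so the non-zero values of $\eta^n-\eta^{s_1}$ and of $c-c'\eta^n$, for $n\in\Z$, stay away from $0$. This contradiction proves Claim 1.

\smallskip
\noindent{\it Claim 2.} $\vartheta\in\Q$.

\smallskip
\noindent{\it Proof of Claim 2.} By Claim 1 the ratio of the complex eigenvalues of $M$ is a root of $x^2-ax+1$, where $a=(\tr M)^2/\det M-2\in\Z$. If the eigenvalues were not real, this ratio would be a root of unity and a power of $M$ would be scalar. So they are real, and the eigenvalues $\gamma_1,\gamma_2$ of $M^{-2}$ lie in $(0,1)$. Fix $\varepsilon>0$ with $4\varepsilon<(1-\gamma_1)(1-\gamma_2)$.
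\par
Suppose $\vartheta\notin\Q$. Then $v(k_{ij})\cdot u_j=1+v(k_{ij})\cdot u_i\to1$ as $j\to\infty$. So for some $j$ there are nine distinct $k$ with $|v(k)\cdot u_j-1|<\varepsilon$, and five of them have the same parity $k_0$. The sequence $f(n)=v(k_0+2n)\cdot u_j$ has the form $c_1\gamma_1^n+c_2\gamma_2^n$ or $(c_1+c_2n)\gamma_1^n$. As a function of a real variable it has at most one turning point, so $\{|f-1|<\varepsilon\}$ is a union of at most two intervals. One of them contains three integers, and hence three consecutive integers $n,n+1,n+2$. Now the relation
$$f(n+2)-(\gamma_1+\gamma_2)f(n+1)+\gamma_1\gamma_2f(n)=0$$
gives $(1-\gamma_1)(1-\gamma_2)\leq4\varepsilon$, a contradiction. This proves Claim 2, and (ii) follows. \qed

\begin{cor}
Let $M$ be an expanding $2\times2$ integer matrix. There is a digit set $D$ with an infinite orthogonal set but no integer zero if and only if $\det M$ divides $(\tr M)^2$ and no positive power of $M$ is scalar.
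\end{cor}

\pf Necessity is contained in Theorem \ref{planar}. For sufficiency take a non-zero $\ell\in\Z^2$ which is not an eigenvector of $M$. Each positive power of $M$ has the form $xM+yI$ with $x\neq0$, so $\ell$ is not an eigenvector of it either. Let $q$ be a prime not dividing $\det M$, and let $D=\{0,\ell,\ldots,(q-1)\ell\}$. Then $m(y)=0$ exactly when $\ell\cdot y\in q^{-1}\Z\setminus\Z$. So (ii) holds. On the other hand (i) fails, because for $\nu\in\Z^2$ the denominator of $\ell\cdot A^{-k}\nu$ is prime to $q$. \qed

\medskip
\noindent{\bf Open Problem.} What replaces condition (ii) when $d\geq3$? Theorem \ref{main} reduces this to a question about one coset $Z_\theta$. Our arguments also give no bound for the size of the finite orthogonal sets in Theorem \ref{scalar}.

\begin{thebibliography}{99}

\bibitem{AHL} L.-X. An, X.-G. He and C.-K. Lai, {\it Classification of spectral self-similar measures with four-digit elements}, arXiv:2209.05619.

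\bibitem{AW} L.-X. An and C. Wang, {\it On self-similar spectral measures}, J. Funct. Anal. 280 (2021).

\bibitem{DMT} P. D'Aquino, A. Macintyre and G. Terzo, {\it Comparing $\C$ and Zilber's exponential fields: zero sets of exponential polynomials}, J. Inst. Math. Jussieu 15 (2016), 71--84.

\bibitem{DC} Q.-R. Deng and J.-B. Chen, {\it Uniformity of spectral self-affine measures}, Adv. Math. 380 (2021).

\bibitem{DHL} D. Dutkay, J. Haussermann and C.-K. Lai, {\it Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DJ} D. Dutkay and P. Jorgensen, {\it Analysis of orthogonality and of orbits in affine iterated function systems}, Math. Z. 256 (2007), 801--823.

\bibitem{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt, {\it Linear equations in variables which lie in a multiplicative group}, Ann. of Math. 155 (2002), 807--836.

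\bibitem{Gun} A. G\"unayd\i n, {\it Rational solutions of polynomial-exponential equations}, Int. J. Number Theory 8 (2012), 1391--1399.

\bibitem{HL} T.-Y. Hu and K.-S. Lau, {\it Spectral property of the Bernoulli convolutions}, Adv. Math. 219 (2008), 554--567.

\bibitem{JP} P. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{LW} I. \L aba and Y. Wang, {\it On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{LamLeung} T. Y. Lam and K. H. Leung, {\it On vanishing sums of roots of unity}, J. Algebra 224 (2000), 91--109.

\bibitem{Li08} J.-L. Li, {\it Non-spectral problem for a class of planar self-affine measures}, J. Funct. Anal. 255 (2008), 3125--3148.

\bibitem{Li15} J.-L. Li, {\it A necessary and sufficient condition for the finite $\mu_{M,D}$-orthogonality}, Sci. China Math. 58 (2015), 2541--2548.

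\bibitem{LDL} J.-C. Liu, X.-H. Dong and J.-L. Li, {\it Non-spectral problem for the planar self-affine measures}, J. Funct. Anal. 273 (2017), 705--720.

\bibitem{LL} J.-C. Liu and J. J. Luo, {\it Spectral property of self-affine measures on $\R^n$}, J. Funct. Anal. 272 (2017), 599--612.

\bibitem{Lu} Z.-Y. Lu, {\it Integer reciprocal contraction ratios of self-similar spectral measures}, arXiv:2611.38773.

\bibitem{Sch} W. M. Schmidt, {\it Zeros of linear recurrence sequences}, Publ. Math. Debrecen 56 (2000), 609--630.

\end{thebibliography}
\end{document}
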